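\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\hh}{\mathsf{H}}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{{\mathbf{\Gamma}_n}}
\newcommand{\QQ}{\overline{Q}}
\newcommand{\sy}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\gr}{gr}
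\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\centerline{\Large\bf A short proof of the Morita and PBW theorems}
\vskip 2mm
\centerline{\Large\bf for Gan--Ginzburg algebras}
\vskip 6mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gan and Ginzburg classified the PBW deformations of
$\Pi_0^{\ot n}\# S_n$, for $\Pi_0$ a preprojective algebra of affine
type, and showed that they are Morita equivalent to symplectic
reflection algebras. We prove the equivalence by writing one Casimir
tensor in two bases, and deduce the classification with the Diamond
Lemma. The argument treats all types at once and uses no Koszul
theory. It also corrects the classification for the Jordan quiver,
which has one additional parameter.
\end{abstract}

\section{Introduction}

\subsection{}
In \cite{GG}, Gan and Ginzburg defined higher rank analogues of the
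deformed preprojective algebras of Crawley-Boevey and Holland
\cite{CBH}. This note gives a short proof of their two main theorems.
We first describe the algebras involved.

Fix a quiver $Q$ with vertex set $I$. Its double $\QQ$ has an
involution $a\mapsto a^*$ on edges which exchanges the head $h(a)$ and
the tail $t(a)$. Put $\langle a,a^*\rangle=1$ and
$\langle a^*,a\rangle=-1$ for $a\in Q$, and $\langle a,b\rangle=0$ if
$b\neq a^*$. Let $B=\bigoplus_{i\in I}\C e_i$ be the algebra of trivial
paths and $E$ the $B$-bimodule with basis the edges
$a=e_{h(a)}ae_{t(a)}$ of $\QQ$. The preprojective algebra $\Pi_0$ is
the quotient of $T_BE$ by the ideal generated by
$r:=\sum_{a\in Q}[a,a^*]$.

Fix $n>1$, and set
$$\B:=B^{\ot n},\qquad
\E:=\bigoplus_{\ell=1}^n B^{\ot(\ell-1)}\ot E\ot B^{\ot(n-\ell)},
\qquad \T:=T_\B\E\,\#S_n .$$
A superscript $(\ell)$ will always mean that an element is placed in
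the $\ell$-th factor. Thus
$p^{(\ell)}=1\ot\cdots\ot p\ot\cdots\ot1\in\T$ for $p\in T_BE$. For
$\ell\ne m$ we abbreviate $\xi^{(\ell)}\eta^{(m)}$ to
$(\xi\ot\eta)^{(\ell m)}$, and we write $s_{\ell m}\in S_n$ for the
transposition of $\ell$ and $m$.

\begin{definition}\label{defA}
For $\la=\sum\la_ie_i\in B$ and $\nu\in\C$, the algebra
$\A_{n,\la,\nu}$ is obtained from $\T$ by imposing the relations
\begin{align}
r^{(\ell)}&=\la^{(\ell)}+\nu\sum_{m\neq\ell}\sum_{i\in I}
(e_i\ot e_i)^{(\ell m)}s_{\ell m}&&(1\le\ell\le n),\tag{i}\\
[a^{(\ell)},b^{(m)}]&=-\nu\,\langle a,b\rangle\,
(e_{h(a)}\ot e_{t(a)})^{(\ell m)}s_{\ell m}
&&(a,b\in\QQ,\ \ell\neq m).\tag{ii}
\end{align}
\end{definition}

The relations of \cite[Definition 1.2.3]{GG} are the components of
(i) and (ii) under the idempotents $e_{i_1}\ot\cdots\ot e_{i_n}$. The
summed form used here follows Gordon \cite[\S3]{Go}.

\subsection{}
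Grade $\T$ by path length, so that its degree zero part is
$K:=\B\#S_n$. The left sides of (i) and (ii) generate a right
$K$-submodule $U\subset\T$, which is a sub-bimodule. Given a
$K$-bimodule map $\beta:U\to K$, let $\A_\beta$ be the filtered algebra
obtained from $\T$ by imposing $u=\beta(u)$ for all $u\in U$. In
particular $\A_0=\Pi_0^{\ot n}\#S_n$.

\begin{definition}
We call $\A_\beta$ a \emph{PBW deformation} if the natural surjection
$\A_0\to\gr\A_\beta$ is bijective.
\end{definition}

\subsection{}\label{sra}
Next we recall the symplectic reflection algebras of \cite{EG}. Let
$(L,\om_L)$ be a symplectic plane with a basis $x,y$ such that
$\om_L(x,y)=1$, and let $\G\subset Sp(L)$ be a finite group. Then
$\GG:=\G^n\rtimes S_n$ acts on $(V,\om):=(L,\om_L)^{\oplus n}$. Put
$\TT:=TV\#\GG$. We write $g(v)$ for the action, so that $gv=g(v)g$ in
$\TT$.

For $g\in\GG$, the space $V$ is the orthogonal direct sum of
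$\Ker(1-g)$ and $\im(1-g)$. Hence $\rk(1-g)$ is even. The elements for
which this rank is $2$ are the \emph{symplectic reflections}; they form
a set $\sy$. For $s\in\sy$, let $\om_s$ be the pull-back of $\om$ under
the orthogonal projection onto $\im(1-s)$.

Consider $g\sigma$ with $g\in\G^n$ and $\sigma\in S_n$. A nontrivial
element of $\G$ fixes no nonzero vector of $L$. So a cycle of $\sigma$
contributes $2$ to $\dim\Ker(1-g\sigma)$ if the components of $g$ along
it have product $1$, and contributes $0$ otherwise. Therefore $\sy$
consists of the elements
$$(\g\ot\g^{-1})^{(\ell m)}s_{\ell m}\quad(\g\in\G)
\qquad\text{and}\qquad \g^{(\ell)}\quad(\g\neq1),$$
cf.\ \cite[(11.1)]{EG}. Those of the first kind are all conjugate to
$s_{12}$. A conjugation invariant function $c:\sy\to\C$ thus amounts to
its value $k$ on $s_{12}$ together with an arbitrary class function
$c'_\g:=c_{\g^{(\ell)}}$ on $\G\smallsetminus\{1\}$.

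\begin{definition}
Let $\kappa:V\times V\to\C\GG$ be a skew bilinear map which is
\emph{equivariant}, that is, $\kappa(g(u),g(v))=g\kappa(u,v)g^{-1}$.
The algebra $\hh_\kappa$ is obtained from $\TT$ by imposing
$[u,v]=\kappa(u,v)$ for $u,v\in V$. For $t\in\C$ and
$\kappa=t\om+\sum_{s\in\sy}c_s\om_s\,s$, it is the \emph{symplectic
reflection algebra} $\hh_{t,c}(\GG)$.
\end{definition}

\subsection{}
Let $Q$ be an affine Dynkin quiver. In \S\ref{morita} we prove the
Morita equivalence of $\A_{n,\la,\nu}$ with $\hh_{t,c}(\GG)$
\cite[Theorem 3.5.2]{GG}. In \S\ref{pbw} we deduce the classification
of PBW deformations \cite[Theorem 2.2.1]{GG}.

In \cite{GG} the two theorems have separate proofs. The classification
uses the Koszul property of $\Pi_0$, the criterion of \cite{BG}, and a
description of all cubic overlaps of the relations. The equivalence
uses the intertwiners of \cite[Lemma 3.2]{CBH} and a calculation of
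matrix coefficients in adapted bases, with types $\widetilde A_0$ and
$\widetilde A_1$ handled apart. None of these steps is needed below.
The results we quote are the McKay correspondence, Morita's theorem for
a full idempotent, and the Diamond Lemma.

Several ingredients are known. For $n=1$, symplectic forms are used to
pass from $\G$ to $Q$ in \cite[Lecture 4]{CB}. Writing preprojective
relations with dual bases goes back to \cite{DR}, and the compatibility
of traces, duals and relations with a full idempotent is developed in
\cite[\S2]{BSW}. Karmazyn \cite{Ka} carries symplectic reflection
algebras, viewed as PBW deformations, across such an equivalence.
Lemma \ref{drinfeld} is classical. Our contribution is the direct
derivation of (i) and (ii) in \S\ref{basis} and \S\ref{calc}, which is
short enough to serve as the proof of both theorems.

\section{Morita equivalence}\label{morita}

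\subsection{}
Let $N_i$ ($i\in I$) be the simple $\G$-modules, and put
$\delta_i:=\dim N_i$. By the McKay correspondence \cite{Mc}, there is
an affine Dynkin quiver $Q$ of type ADE such that the multiplicity of
$N_i$ in $L\ot N_j$ is the number of edges $j\to i$ in $\QQ$. Every
affine ADE diagram occurs, and the Jordan quiver $\widetilde A_0$
corresponds to $\G=\{1\}$. From now on $Q$ and $\G$ are related in this
way. The orientation of $Q$ is arbitrary.

Choose a rank one idempotent $f_i$ in the block $\mathrm{End}(N_i)$ of
$\C\G$, and put
$$f:=\sum_i f_i,\qquad d:=\sum_i\delta_if_i .$$
We identify $B$ with $f\,\C\G f$ by $e_i=f_i$. Let $\tau$ be the
regular character of $\G$, so that $\tau(f_i)=\delta_i$. We will need
two averages:
\begin{align}
\frac1{|\G|}\sum_{\g\in\G}\g\, d\,\g^{-1}&=1,\label{av1}\\
\frac1{|\G|}\sum_{\g\in\G}f\g f\ot\g^{-1}
&=\sum_i\delta_i^{-1}f_i\ot f_i .\label{av2}
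\end{align}
The first holds because its left side is central and has trace
$\delta_i$ on $N_i$. The second follows from
$f\g f=\sum_i\delta_i^{-1}\tau(f_i\g)f_i$ and
$\sum_\g\tau(f_i\g)\g^{-1}=|\G|f_i$.

\subsection{}\label{basis}
Let $M:=L\ot\C\G$ be the degree one part of $TL\#\G$. Since
$Mf_j\simeq L\ot N_j$, the dimension of $f_iMf_j$ is the number of
edges $j\to i$ in $\QQ$. On the degree two part of $TL\#\G$, define
$$\pi(uv\g):=\om_L(u,v)\g\qquad(u,v\in L,\ \g\in\G).$$
As $\G$ preserves $\om_L$, the map $\pi$ is a $\C\G$-bimodule map, and
the element $z:=xy-yx$ commutes with $\G$. The following lemma takes
the place of \cite[Lemma 3.2]{CBH}.

\begin{lemma}\label{key}
The $B$-bimodule $E$ can be identified with $fMf$ so that, in
$TL\#\G$,
$$\pi(ab)=\langle a,b\rangle\,\delta_{t(a)}f_{h(a)}\quad(a,b\in\QQ)
\qquad\text{and}\qquad r=dz .$$
\end{lemma}

\begin{proof}
Consider the bilinear form $\Omega(p,q):=\tau(\pi(pq))$ on $M$. For
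$u,v\in L$ and $\g,\g'\in\G$, both $\Omega(u\g,\g'v)$ and
$-\Omega(\g'v,u\g)$ equal $|\G|\,\om_L(u,v)$ if $\g\g'=1$, and both
vanish otherwise. Hence $\Omega$ is symplectic. Since $\tau$ is a
trace, $\Omega(\xi p\eta,q)=\Omega(p,\eta q\xi)$ for
$\xi,\eta\in\C\G$. Thus $M$ is the orthogonal sum of $fMf$ and
$M':=\{p\mid fpf=0\}$. Within $fMf$, the summand $f_iMf_j$ is dual to
$f_jMf_i$ and orthogonal to the other summands.

Choose dual bases of $f_iMf_j$ and $f_jMf_i$ for each pair $i\neq j$,
and a symplectic basis of each $f_iMf_i$. After rescaling, we obtain a
basis $a\in f_{h(a)}Mf_{t(a)}$ of $fMf$, indexed by the edges of $\QQ$,
with
$$\Omega(a,b)=\langle a,b\rangle\,\delta_{h(a)}\delta_{t(a)} .$$
The element $\pi(ab)$ lies in $f_{h(a)}\C\G f=\C f_{h(a)}$, so applying
$\tau$ gives the first formula.

For a subspace $X\subset M$ on which $\Omega$ is nondegenerate, let
$C_X=\sum p_\alpha\ot q_\alpha\in X\ot_\C X$ be the Casimir tensor.
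Here $(p_\alpha)$ is any basis of $X$, and $(q_\alpha)$ is the dual
basis, normalized by $\Omega(p_\alpha,q_\alpha)=1$. We have
$C_M=C_{fMf}+C_{M'}$, and the values of $\Omega$ found above give
$$C_{fMf}=\sum_{a\in Q}
\frac{a\ot a^*-a^*\ot a}{\delta_{h(a)}\delta_{t(a)}},\qquad
C_M=\frac1{|\G|}\sum_{\g}\big(x\g\ot\g^{-1}y-y\g\ot\g^{-1}x\big).$$
Apply the linear map $p\ot q\mapsto d\,p\,d\,q\,f$. It kills $C_{M'}$,
because $dM'd=0$, and it sends $C_{fMf}$ to $r$. By \eqref{av1}, it
sends $C_M$ to $dzf=dz$.
\end{proof}

\subsection{}
We use Morita's theorem in the following form. If $F$ is an idempotent
in an algebra $S$ and $SFS=S$, then $X\mapsto FXF$ is an equivalence
from $S$-bimodules to $FSF$-bimodules, and the natural map
$FXF\ot_{FSF}FYF\to F(X\ot_SY)F$ is bijective. This applies to
$F:=f^{\ot n}$, both in $\C[\G^n]$ and in $\C\GG$.

The algebra $TV\#\G^n$ is the tensor algebra over $\C[\G^n]$ of the
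bimodule
$X=\bigoplus_\ell(\C\G)^{\ot(\ell-1)}\ot M\ot(\C\G)^{\ot(n-\ell)}$, and
Lemma \ref{key} identifies $FXF$ with $\E$. Since $F$ commutes with
$S_n$, we get
$$F\TT F=\T,\qquad F\,\C\GG F=K .$$
For $p\in T_BE$, the element $p^{(\ell)}$ of $\T$ becomes the element
$Fp^{(\ell)}=p^{(\ell)}F$ of $\TT$.

Let $W:=[V,V]\,\C\GG\simeq\Lambda^2V\ot\C\GG$, a sub-bimodule of $\TT$.
The rule $[u,v]g\mapsto\kappa(u,v)g$ identifies equivariant skew maps
$\kappa$ with $\C\GG$-bimodule maps $W\to\C\GG$. We use the same letter
for both.

\begin{lemma}\label{corner}
We have $FWF=U$. Restriction to $U$ is a bijection from the
$\C\GG$-bimodule maps $\kappa:W\to\C\GG$ to the $K$-bimodule maps
$\beta:U\to K$, and $F\hh_\kappa F=\A_\beta$ as filtered algebras.
\end{lemma}

\begin{proof}
The space $W$ is spanned by the elements $z^{(\ell)}g\sigma$ and
$[p^{(\ell)},q^{(m)}]g\sigma$, where $p,q\in M$, $\ell\neq m$,
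$\sigma\in S_n$, $g\in\G^n$, and in the second case $g$ is trivial in
the factors $\ell$ and $m$. Multiplying by $F$ on both sides gives
$$(fz)^{(\ell)}\cdot FgF\sigma\qquad\text{and}\qquad
[(fpf)^{(\ell)},(fqf)^{(m)}]\cdot FgF\sigma .$$
Since $r=(fz)d$ and $d$ is invertible in $B$, these elements generate
$U$ as a right $K$-module. So $FWF=U$, and the bijection follows from
Morita's theorem.

Put $J:=\{w-\kappa(w)\mid w\in W\}$. This is a $\C\GG$-bimodule, and
$FJF=\{u-\beta(u)\mid u\in U\}$. Inserting $1\in\C\GG F\,\C\GG$ on both
sides of $J$ gives $F\TT J\TT F=\T(FJF)\T$. Hence
$F\hh_\kappa F=\A_\beta$. Both filtrations come from the grading of
$F\TT F=\T$.
\end{proof}

\subsection{}\label{calc}
We can now prove \cite[Theorem 3.5.2]{GG}.

\begin{theorem}\label{thmMorita}
Let $\la_i$ be the trace of $\chi:=t+\sum_{\g\neq1}c'_\g\g$ on $N_i$,
and let $\nu=k|\G|/2$. Then
$f^{\ot n}\hh_{t,c}(\GG)f^{\ot n}\simeq\A_{n,\la,\nu}$. In particular,
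$\hh_{t,c}(\GG)$ and $\A_{n,\la,\nu}$ are Morita equivalent.
\end{theorem}

\begin{proof}
Let $\kappa=t\om+\sum c_s\om_s\,s$ and $\beta=\kappa|_U$. By Lemma
\ref{corner}, it is enough to show that $\beta$ takes the left sides of
(i) and (ii) to their right sides.

The reflection $s=(\g\ot\g^{-1})^{(\ell m)}s_{\ell m}$ is an
involution, so $\om_s(\cdot,\cdot)=\frac12\om(\cdot,(1-s)\,\cdot)$.
Hence, for $u,v\in L$,
$$\om_s(x^{(\ell)},y^{(\ell)})=\tfrac12,\qquad
\om_s(u^{(\ell)},v^{(m)})=-\tfrac12\,\om_L(u,\g(v)).$$
For $s=\g^{(\ell)}$ we have $\om_s(x^{(\ell)},y^{(\ell)})=1$. In
general, $\om_s$ vanishes when $s$ fixes one of its arguments. Since
$\om_L(u,\g(v))\g=\pi(u\g v)$ and $k/2=\nu/|\G|$, we obtain
\begin{align}
\kappa(z^{(\ell)})&=\chi^{(\ell)}+\frac{\nu}{|\G|}
\sum_{m\neq\ell}\sum_\g(\g\ot\g^{-1})^{(\ell m)}s_{\ell m},\label{k1}\\
\kappa\big([p^{(\ell)},q^{(m)}]\big)&=-\frac{\nu}{|\G|}
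\sum_\g\big(\pi(p\g q)\ot\g^{-1}\big)^{(\ell m)}s_{\ell m}\label{k2}
\end{align}
for $p,q\in L$. Multiplying \eqref{k2} on the left by
$(\g_1\ot\g_2)^{(\ell m)}$ and replacing $\g$ by $\g\g_2$ gives the
same formula for $\g_1p$ and $\g_2q$. So \eqref{k2} holds for all
$p,q\in M$.

Multiply \eqref{k1} by $Fd^{(\ell)}$ on the left and by $F$ on the
right. By Lemma \ref{key}, the left side becomes $\beta(r^{(\ell)})$.
The central element $\chi$ acts on $N_i$ by $\la_i/\delta_i$, so
$d\chi=\la$. By \eqref{av2},
$$\frac1{|\G|}\sum_\g d\g f\ot f\g^{-1}f=\sum_if_i\ot f_i .$$
This gives (i).

Now take $p=a$ and $q=b$ in \eqref{k2}, where $a,b\in\QQ$, and multiply
by $F$. Since $a\g b=a(f\g f)b$, formula \eqref{av2} and Lemma
\ref{key} yield
$$\frac1{|\G|}\sum_\g\pi(a\g b)\ot\g^{-1}
=\delta_{t(a)}^{-1}\,\pi(ab)\ot f_{t(a)}
=\langle a,b\rangle\,f_{h(a)}\ot f_{t(a)} .$$
This gives (ii).
\end{proof}

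\section{PBW deformation}\label{pbw}

\subsection{}
We say that $\hh_\kappa$ is PBW if the natural surjection
$\hh_0=SV\#\GG\to\gr\hh_\kappa$ is bijective. The criterion below is
due to Drinfeld \cite{Dr}; see also \cite[Theorem 1.3]{EG} and
\cite{RS}. We include the usual proof by the Diamond Lemma, cf.\
\cite{Kh}.

We need the following case of that lemma \cite[Theorem 1.2]{Be}. Order
the words in a finite ordered alphabet first by length and then
lexicographically. Suppose that an algebra is presented by rules which
replace certain distinct words of length two by combinations of smaller
words. An \emph{overlap} is a word of length three to which two rules
apply. The irreducible words form a basis if and only if, for each
overlap, the two results agree modulo the span of those two-sided
multiples of the relations by words whose leading word is smaller than
the overlap.

\begin{lemma}\label{drinfeld}
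The algebra $\hh_\kappa$ is PBW if and only if
$\kappa=\theta+\sum_{s\in\sy}c_s\om_s\,s$, where $\theta$ is a
$\GG$-invariant skew form on $V$ and $c$ is conjugation invariant.
\end{lemma}

\begin{proof}
Write $\kappa=\sum_g\kappa_g\,g$ with $\kappa_g\in\Lambda^2V^*$. Take
as alphabet an ordered basis of $V$, followed by the elements of
$\GG\smallsetminus\{1\}$. Then $\hh_\kappa$ is presented by the rules
$$g\cdot g'\to(gg'),\qquad g\,v\to g(v)\,g,\qquad
v\,u\to u\,v+\kappa(v,u)\quad(v>u).$$
The irreducible words are the ordered monomials followed by an element
of $\GG$. So $\hh_\kappa$ is PBW exactly when they form a basis.

The overlaps $gg'g''$ and $gg'v$ resolve because $\GG$ is a group
acting on $V$. For $gvu$, the difference of the two results reduces to
$\kappa(g(v),g(u))g-g\kappa(v,u)=0$. For $wvu$ with $w>v>u$, it reduces
to $[u,\kappa(v,w)]+[v,\kappa(w,u)]+[w,\kappa(u,v)]$, and then to
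$$\sum_g\Big(\kappa_g(v,w)\,(u-g(u))+\kappa_g(w,u)\,(v-g(v))
+\kappa_g(u,v)\,(w-g(w))\Big)\,g .$$
This is a combination of irreducible words which is zero in
$\hh_\kappa$, and it is alternating in $u,v,w$. Hence $\hh_\kappa$ is
PBW if and only if it vanishes identically in $V\ot\C\GG$.

Fix $g\neq1$, and let $\xi_1,\ldots,\xi_j$ be a basis of
$\{\eta\circ(1-g)\mid\eta\in V^*\}$, the annihilator of $\Ker(1-g)$.
Then $j=\rk(1-g)\geq2$. The coefficient of $g$ above vanishes
identically if and only if $\xi_i\wedge\kappa_g=0$ for all $i$, that
is, if and only if $\xi_1\wedge\cdots\wedge\xi_j$ divides $\kappa_g$.
For $j>2$ this means $\kappa_g=0$, and for $j=2$ it means
$\kappa_g\in\C\,\om_g$. Finally, $\theta+\sum c_s\om_s\,s$ is
equivariant exactly when $\theta$ and $c$ are invariant.
\end{proof}

\subsection{}
The next statement is \cite[Theorem 2.2.1]{GG}, with the case of the
Jordan quiver corrected; see Remark \ref{jordan}.

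\begin{theorem}\label{thmPBW}
Let $Q$ be an affine Dynkin quiver of type ADE, and let $n>1$.
\begin{itemize}
\item[{\rm(a)}] Every $\A_{n,\la,\nu}$ is a PBW deformation of
$\Pi_0^{\ot n}\#S_n$.
\item[{\rm(b)}] If $Q$ is not the Jordan quiver, there are no other PBW
deformations.
\item[{\rm(c)}] If $Q$ is the Jordan quiver, the PBW deformations are
precisely the algebras obtained from Definition \ref{defA} by adding
$\mu\langle a,b\rangle$ to the right side of {\rm(ii)}, where
$\mu\in\C$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{corner}, any $\beta$ is the restriction of a unique
$\kappa$, and the functor $X\mapsto FXF$ takes the map
$\hh_0\to\gr\hh_\kappa$ to the map $\A_0\to\gr\A_\beta$. This functor
is an equivalence, so $\A_\beta$ is a PBW deformation if and only if
$\kappa$ has the form given in Lemma \ref{drinfeld}.

By the proof of Theorem \ref{thmMorita}, the maps $\kappa$ with
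$\theta\in\C\,\om$ give the algebras $\A_{n,\la,\nu}$. All pairs
$(\la,\nu)$ occur, because $k$ is an arbitrary scalar and $\chi$ is an
arbitrary central element of $\C\G$. This proves (a).

It remains to find the invariant skew forms $\theta$. If $\theta$ is
$S_n$-invariant, the bilinear form $\theta(u^{(\ell)},v^{(m)})$ on $L$
depends only on whether $\ell=m$. It is therefore skew, and so a
multiple of $\om_L$. Thus the $S_n$-invariant skew forms are given by
$$\theta(u^{(\ell)},v^{(\ell)})=t\,\om_L(u,v),\qquad
\theta(u^{(\ell)},v^{(m)})=\mu\,\om_L(u,v)\quad(\ell\neq m),$$
with $t,\mu\in\C$. Such a form is $\G^n$-invariant if and only if
$\mu\,\om_L(\g(u)-u,v)=0$ for all $\g,u,v$. If $\G\neq\{1\}$, this
forces $\mu=0$, which proves (b). If $\G=\{1\}$, then $\mu$ is
arbitrary. In that case $F=1$, and $\om_L(a,b)=\langle a,b\rangle$ by
Lemma \ref{key}, which proves (c).
\end{proof}

\subsection{}
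We close with two remarks on the scope of these results.

\begin{remark}\label{jordan}
In \cite{GG}, statement (b) is asserted for the Jordan quiver as well,
by reference to \cite[Theorem 1.3]{EG}. That deduction requires $\om$
to be the only invariant skew form up to a scalar. For $\G=\{1\}$ these
forms make up a two-dimensional space, as is also noted in
\cite[\S3.1]{FK} for $n\geq3$. The algebras in (c) with $\mu\neq0$
differ, as quotients of $\T$, from every $\A_{n,\la,\nu}$. Indeed, $K$
embeds in a PBW deformation $\A_\beta$, so the quotient determines
$\beta$.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{thmMorita} and \ref{thmPBW}(a) also work
for $n=1$, where $k$ and $\nu$ are absent. They then recover
\cite[Theorem 3.4 and Corollary 3.6]{CBH}. On the other hand, our
argument needs the group $\G$. It does not cover the extension to wild
quivers indicated in \cite[Remark 2.2.6]{GG}.
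\end{remark}

\end{document}
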